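\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\Id}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Test}{\Gamma_{\mathsf{C}^{\infty}_0}(M,E)}
\newcommand{\Ltwo}{\Gamma_{\mathsf{L}^{2}}(M,E)}
\newcommand{\Boch}{\nabla^{\dagger}\nabla}
\newcommand{\Q}{\mathcal{Q}}
\renewcommand{\Re}{\mathrm{Re}\,}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{Inverse square barriers and the essential self-adjointness of
  covariant Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
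\maketitle

\begin{abstract}
  We give a short proof of a theorem of G\"uneysu and Post: on a
  complete Riemannian manifold, a covariant Schr\"odinger operator
  whose potential is locally square integrable and has a Kato negative
  part is essentially self-adjoint and semibounded. The proof
  constructs bounded, compactly supported approximate solutions of the
  resolvent equation by minimizing a quadratic functional with an
  inverse square barrier. It needs no path integrals, no wave
  equation, and no distributional Kato inequality.
\end{abstract}

%----------------------------------------------------------------------
\section{Introduction}
%----------------------------------------------------------------------

By the work of Kato~\cite{Kato} and Simon~\cite{Simon}, the test
functions determine a unique self-adjoint realization of $-\Delta+V$
in $\IR^m$ as soon as $V$ is locally square integrable and its
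negative part satisfies the Kato condition. G\"uneysu and
Post~\cite{GP} proved that this remains true on Hermitian vector
bundles over complete Riemannian manifolds, with no curvature
assumptions. Their argument combines stochastic analysis with the wave
equation, although the statement concerns only the range of an
elliptic operator. This suggests the following question:
\begin{quote}
  \emph{Can one see that this range is dense by directly constructing
    approximate solutions with compact support?}
\end{quote}
We show that one can, and that the construction is elementary.

We first fix the notation. Let $M$ be a smooth connected Riemannian
manifold without boundary, with distance $\Id(x,y)$, volume measure
$\vol$ and Laplace--Beltrami operator $\Delta=-\Id^{\dagger}\Id$. Let
$E\to M$ be a smooth Hermitian vector bundle of finite rank, and let
$\nabla$ be a Hermitian covariant derivative in $E$, with formal
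adjoint $\nabla^{\dagger}$. We write $(\bullet,\bullet)$ and
$|\bullet|$ for fiberwise scalar products and (operator) norms, and
$\langle\bullet,\bullet\rangle$ and $\|\bullet\|$ for the
$\mathsf{L}^2$ scalar product and norm with respect to $\vol$. The
local $\mathsf{L}^2$-Sobolev spaces are denoted by
$\mathsf{H}^j_{\loc}$. A \emph{potential} is a measurable, fiberwise
self-adjoint section of $\End(E)$. Pointwise relations are understood
almost everywhere.

With $p$ the minimal heat kernel of $\partial_t-\Delta$, put
$T_sw(x):=\int_M p(s,x,y)w(y)\,\vol(\Id y)$. The \emph{Kato class}
$\mathcal{K}(M)$ consists of the measurable functions $w$ with
\[
  \lim_{t\to0+}\ \sup_{x\in M}\int_0^t T_s|w|(x)\,\Id s=0 .
\]
The heat kernel of $\Delta/2$ clearly gives the same class. The result
to be proved is Theorem~1.1 of~\cite{GP}:

\begin{Theorem}\label{main}
  Suppose that $M$ is geodesically complete and that $V$ is a
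  potential with $|V|\in\mathsf{L}^2_{\loc}(M)$. Suppose also that
  $V=V_1-V_2$ for some potentials $V_1,V_2\geq0$ with
  $|V_2|\in\mathcal{K}(M)$. Then $\Boch/2+V$, with domain $\Test$, is
  essentially self-adjoint in $\Ltwo$, and its closure is bounded from
  below.
\end{Theorem}

Let us compare our argument with the existing ones.

\begin{Remark}
  (a) The proof in~\cite{GP} starts from the form boundedness of Kato
  potentials~\cite{G1}. It obtains local boundedness of the semigroup
  from a covariant Feynman--Kac formula. Following the scalar work of
  Grummt and Kolb~\cite{GK}, it obtains compact supports from a
  Davies--Gaffney estimate, finite propagation speed and Chernoff's
  method. It ends by mollifying bounded, compactly supported sections.
  We keep only this last step (Lemma~\ref{moll}).

  (b) For potentials that are bounded from below, one can instead
  combine the distributional Kato inequality on bundles~\cite{BMS}
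  with the $\mathsf{L}^2$-positivity preservation of complete
  manifolds. The latter was conjectured in~\cite{BMS}, and its proofs
  rest on a regularity theory for subharmonic
  distributions~\cite{PV,GPSV}; see~\cite{BLV} for a recent account.
  We use neither ingredient.

  (c) The localization method of Simader~\cite{Simader} and
  Brezis~\cite{Brezis}, carried out for bundles by
  Milatovic~\cite{Mil}, takes the essential self-adjointness of
  localized operators as its input. From this it deduces that the
  domain of the adjoint lies in $\mathsf{H}^1_{\loc}$, and then
  applies cut-off functions. We need no such regularity statement, and
  we assume no case of Theorem~\ref{main}, not even $V=0$. On the
  other hand, \cite{GK} and~\cite{Mil} also treat local Kato
  conditions, and~\cite{Mil} treats operators that are not
  semibounded. Those extensions are not addressed here.
\end{Remark}

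The strategy is as follows. Write $P=\Boch+V$, after rescaling $V$ and
adding a constant. The Kato condition provides a function
$1\leq h\leq2$ with $V\geq\Delta h/h$, and the substitution $g=hk$
turns $P$ into an operator with a nonnegative potential. Given a test
section $f$ and a $1$-Lipschitz function $\rho$ with $\inf\rho>0$, we
solve
\[
  (P+1+2\rho^{-2})\,g=f
\]
by minimization. Truncation does not increase the energy, so $g$ is
bounded, uniformly in $\rho$. Testing the equation with $2\rho^{-2}g$
gives
\begin{equation}\label{key}
  \|2\rho^{-2}g\|\leq\|f/\rho\| .
\end{equation}
Now let $\rho$ decrease to a compactly supported function which equals
a large number $R$ on $\supp f$. Then~\eqref{key} does two things at
once: it forces the limit of the solutions to have compact support,
and it shows that the barrier $2\rho^{-2}$ changes the equation by at
most $\|f\|/R$. The function $\rho$ is differentiated only once, so a
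distance function will do, and curvature plays no role.

The individual devices are classical. The passage from the Kato
condition to a bounded supersolution is an analytic form of
Khasminskii's argument (cf.~\cite{AS}), the substitution is Jacobi's
ground state transform, and the truncation is that of Beurling and
Deny. Proving self-adjointness through bounded weak solutions is an
idea found in~\cite{Simader,LS}. The computation behind~\eqref{key} is
that of the separation estimates of Everitt and Giertz~\cite{EG} (see
\cite{MS} for bundles), and inverse square barriers are familiar from
confinement problems on domains~\cite{Bru,NN}. Our contribution is the
use of an auxiliary barrier to produce compactly supported approximate
solutions, for which we know no earlier source.

Section~\ref{proof} contains the proof of Theorem~\ref{main}. In
Section~\ref{coulomb} we recover the application to Coulomb potentials
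given in~\cite{GP}. The mollification lemma is proved in the appendix.

%----------------------------------------------------------------------
\section{Supersolutions and the proof of Theorem~\ref{main}}
\label{proof}
%----------------------------------------------------------------------

Besides basic Hilbert space theory, the calculus of weak derivatives
and the Hopf--Rinow theorem, we use two textbook facts.
\begin{itemize}
\item \emph{The heat semigroup}~\cite{Gri}. One has $p\geq0$,
  $T_s1\leq1$ and $T_{s+t}=T_sT_t$. On $\mathsf{L}^2(M)$ one has
  $T_s=\e^{-sH}$, where $H$ is the Friedrichs realization of
  $-\Delta$.
\item \emph{Interior elliptic regularity.} If a section $g$ and the
  distribution $\Boch g$ are in $\mathsf{L}^2_{\loc}$, then $g$ is in
  $\mathsf{H}^2_{\loc}$. This includes the scalar case
  $\Boch=-\Delta$.
\end{itemize}

The Kato condition enters only through the following lemma.

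\begin{Lemma}\label{super}
  Let $0\leq w\in\mathcal{K}(M)\cap\mathsf{L}^2_{\loc}(M)$. Then there
  are $\lambda>0$ and $h\in\mathsf{H}^2_{\loc}(M)$ with $1\leq h\leq2$
  and $\Delta h/h\leq\lambda-w$.
\end{Lemma}

\begin{proof}
  Choose $t>0$ with $\int_0^tT_sw\,\Id s\leq1/4$, and then $\lambda$
  with $\e^{-\lambda t}=1/2$. We have
  \[
    0\leq u:=\int_0^{\infty}\e^{-\lambda s}T_sw\,\Id s
    \leq\sum_{n=0}^{\infty}2^{-n}\,T_{nt}\int_0^tT_sw\,\Id s
    \leq\frac12 .
  \]
  Moreover, $(\lambda-\Delta)u=w$ in the sense of distributions.
  Indeed, if $0\leq w_j\in\mathsf{L}^2(M)$ increase to $w$, then
  $(H+\lambda)^{-1}w_j$ increases to $u$, and both sequences converge
  in $\mathsf{L}^1_{\loc}$. Elliptic regularity gives
  $u\in\mathsf{H}^2_{\loc}(M)$. The function $h:=1+2u$ satisfies
  $1\leq h\leq 2$ and $(\lambda-\Delta)h=\lambda+2w\geq wh$.
\end{proof}

Up to and including Theorem~\ref{crit}, we make the following
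assumption:
\begin{quote}
  (S)\ \emph{$V$ is a potential with $|V|\in\mathsf{L}^2_{\loc}(M)$,
    and $0<h\in\mathsf{H}^2_{\loc}(M)$ is a function such that $h$ and
    $1/h$ are locally bounded and $W:=V-\Delta h/h\geq0$.}
\end{quote}
Let $P$ be the symmetric operator $\Boch+V$ with domain $\Test$. For
$g,v\in\Ltwo$, we say that $Pg=v$ \emph{weakly} if
$\langle g,P\psi\rangle=\langle v,\psi\rangle$ for all $\psi\in\Test$.
Put $\mu:=h^2\,\vol$ and
\[
  q(k,l):=\int_M\big[(\nabla k,\nabla l)+(Wk,l)\big]\,\Id\mu .
\]
Let $\Q$ be the space of all $\mathsf{H}^1_{\loc}$-sections $k$ with
$\|k\|_{\Q}^2:=q(k,k)+\|hk\|^2<\infty$. It is a Hilbert space: a
Cauchy sequence converges in $\mathsf{H}^1_{\loc}$, and then in $\Q$
by Fatou's lemma, because $W\geq0$. The ground state transform takes
the following form.

\begin{Lemma}\label{gst}
  For all $\psi\in\Test$ and $k\in\Q$ one has $\psi/h\in\Q$ and
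  \[
    q(k,\psi/h)=\langle hk,P\psi\rangle .
  \]
  In particular, $P\geq0$.
\end{Lemma}

\begin{proof}
  The section $\psi/h$ is bounded, compactly supported and in
  $\mathsf{H}^1_{\loc}$, and $|W|\in\mathsf{L}^2_{\loc}(M)$. Hence
  $\psi/h\in\Q$. The $E$-valued $1$-form
  \[
    \omega:=h^2\nabla(\psi/h)=h\nabla\psi-\Id h\otimes\psi
  \]
  is compactly supported and in $\mathsf{H}^1_{\loc}$. In
  $\nabla^{\dagger}\omega$ the two terms containing
  $\nabla_{\mathrm{grad}\,h}\psi$ cancel, so that
  $\nabla^{\dagger}\omega=h\Boch\psi+(\Delta h)\psi$. Integration by
  parts gives
  \[
    q(k,\psi/h)
    =\int_M(k,\nabla^{\dagger}\omega+hW\psi)\,\Id\vol
    =\langle hk,P\psi\rangle .
  \]
  For the last assertion take $k=\psi/h$.
\end{proof}

We now solve the equation with a barrier. Completeness is not yet
needed.

\begin{Proposition}\label{barrier}
  Let $\rho\colon M\to\IR$ be $1$-Lipschitz with $\inf\rho>0$, and put
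  $U:=2\rho^{-2}$. For every $f\in\Ltwo$ with $|f|\leq h$ there is a
  $g\in\Ltwo$ such that
  \[
    (P+1)g=f-Ug\ \text{ weakly},\qquad |g|\leq h,\qquad
    \|Ug\|\leq\|f/\rho\| .
  \]
\end{Proposition}

\begin{proof}
  (I) \emph{The equation.} As $U$ is positive and bounded,
  \[
    a(k,l):=q(k,l)+\int_M(1+U)(k,l)\,\Id\mu
  \]
  is an equivalent scalar product on $\Q$. By the Riesz representation
  theorem there is a $k\in\Q$ with
  \begin{equation}\label{EL}
    a(k,l)=\langle f,hl\rangle\quad\text{for all }l\in\Q .
  \end{equation}
  Put $g:=hk$. Taking $l=\psi/h$ and using Lemma~\ref{gst}, we obtain
  the asserted equation.

  \smallskip
  (II) \emph{The pointwise bound.} For $l\in\Q$ let
  \[
    J(l):=\int_M\Big[|\nabla l|^2+\big((W+U)l,l\big)+|l-f/h|^2\Big]
    \Id\mu .
  \]
  Then $J(l)=a(l,l)-2\,\Re\langle f,hl\rangle+\|f\|^2$, which equals
  $J(k)+a(l-k,l-k)$ by~\eqref{EL}. So $k$ is the unique minimizer of
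  $J$.

  Put $m:=\max(1,|k|)$ and $\tilde k:=k/m$. None of the three terms in
  the integrand increases when $k$ is replaced by $\tilde k$. For the
  first term, note that $\Id m=0$ on $\{|k|\leq1\}$, while
  $m\,\Id m=\Re(\nabla k,k)$ on $\{|k|>1\}$ because $\nabla$ is
  Hermitian. Therefore
  \[
    |\nabla\tilde k|^2
    =\Big|\frac{\nabla k}{m}-\frac{\Id m\otimes k}{m^2}\Big|^2
    =\frac{|\nabla k|^2-|\Id m|^2}{m^2}\leq|\nabla k|^2 .
  \]
  The second term is nonnegative and is divided by $m^2\geq1$. For the
  third, $\tilde k(x)$ is the nearest point projection of $k(x)$ onto
  the closed unit ball of $E_x$, and this ball contains $f(x)/h(x)$.
  Thus $\tilde k\in\Q$ and $J(\tilde k)\leq J(k)$. It follows that
  $k=\tilde k$, that is, $|g|\leq h$.

  \smallskip
  (III) \emph{The bound on $Ug$.} The function $U$ is bounded and
  Lipschitz, so $Uk\in\Q$. From $|\Id U|^2\leq16\rho^{-6}=2U^3$ we get
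  \[
    \Re\big(\nabla k,\nabla(Uk)\big)
    \geq U|\nabla k|^2-|\Id U|\,|k|\,|\nabla k|
    \geq-\frac{|\Id U|^2}{4U}|k|^2
    \geq-\frac12U^2|k|^2 .
  \]
  Since $(Wk,Uk)\geq0$, this gives $\Re q(k,Uk)\geq-\|Ug\|^2/2$. The
  real part of~\eqref{EL} with $l=Uk$ now yields
  \[
    \frac12\|Ug\|^2
    \leq\int_MU\big(|f||g|-|g|^2\big)\,\Id\vol
    \leq\frac14\int_MU|f|^2\,\Id\vol
    =\frac12\|f/\rho\|^2 .\qedhere
  \]
\end{proof}

Letting the barrier become infinite outside a compact set, we arrive
at the following criterion.

\begin{Theorem}\label{crit}
  If $M$ is geodesically complete and \textup{(S)} holds, then the
  closure $\overline P$ is self-adjoint and nonnegative.
\end{Theorem}

\begin{proof}
  By Lemma~\ref{gst} we have $\overline P\geq0$, so $\overline P+1$
  has closed range. A surjective symmetric operator is self-adjoint.
  It therefore suffices to approximate every nonzero $f\in\Test$ by
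  elements of this range. After multiplying $f$ by a constant, we may
  assume $|f|\leq h$.

  Fix $R>0$ and put
  \[
    \sigma:=\max\big(R-\Id(\bullet,\supp f),\,0\big).
  \]
  This function is $1$-Lipschitz, equals $R$ on $\supp f$, and has
  compact support by the Hopf--Rinow theorem. Let $g_n$ be the section
  given by Proposition~\ref{barrier} for $\rho_n:=\sigma+1/n$, and put
  $r_n:=2\rho_n^{-2}g_n$. Then $\|r_n\|\leq\|f\|/R$. Along a
  subsequence, $r_n$ converges weakly in $\Ltwo$ to some $r$ with
  $\|r\|\leq\|f\|/R$. As $\rho_n^2\to\sigma^2$ uniformly, along the
  same subsequence
  \[
    g_n=\rho_n^2\,r_n/2\ \rightharpoonup\ g:=\sigma^2r/2 .
  \]
  In particular, $g$ has compact support. The condition $|g_n|\leq h$
  defines a closed convex subset of $\Ltwo$, so $|g|\leq h$, and $g$
  is bounded. Finally, the weak equations $(P+1)g_n=f-r_n$ pass to the
  limit and give $(P+1)g=f-r$ weakly.

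  By Lemma~\ref{moll}, $g$ belongs to the domain of $\overline P$, and
  \[
    \|(\overline P+1)g-f\|=\|r\|\leq\|f\|/R .
  \]
  Since $R$ was arbitrary, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
  Let $w(x):=\max\big(0,-\min\mathrm{spec}(2V(x))\big)$. Then
  $w\leq2|V|$, and $w\leq2|V_2|$ because $V\geq-V_2$. Hence
  $w\in\mathsf{L}^2_{\loc}(M)\cap\mathcal{K}(M)$. With $\lambda$ and
  $h$ from Lemma~\ref{super},
  \[
    2V+\lambda\geq\lambda-w\geq\Delta h/h .
  \]
  So (S) holds for the potential $2V+\lambda$. By Theorem~\ref{crit},
  the closure of $\Boch/2+V$ is self-adjoint and bounded from below by
  $-\lambda/2$.
\end{proof}

\begin{Remark}
  (a) The closure coincides with the adjoint and with every
  self-adjoint extension. Its domain thus consists of all $g\in\Ltwo$
  with $(\Boch/2+V)g\in\Ltwo$, and $\Test$ is an operator core for the
  form sum considered in~\cite{GP}.

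  (b) The same proof covers contractive Dynkin negative parts, as
  in~\cite[Theorem~XII.1]{Gbook}. Suppose only that
  $0\leq w\in\mathsf{L}^2_{\loc}(M)$ satisfies
  $\int_0^tT_sw\,\Id s\leq c<1$ for one $t>0$. For large $\lambda$,
  the function $u$ in the proof of Lemma~\ref{super} satisfies
  $u\leq b:=c/(1-\e^{-\lambda t})<1$. Then $h:=1+u/(1-b)$ satisfies
  $1\leq h\leq1/(1-b)$ and $(\lambda-\Delta)h\geq wh$. Hence
  Theorem~\ref{crit} applies to $\Boch+V+\lambda$ for every locally
  square integrable potential $V\geq-w$.
\end{Remark}

%----------------------------------------------------------------------
\section{Application to Coulomb potentials on Riemannian $3$-manifolds}
\label{coulomb}
%----------------------------------------------------------------------

The motivating example in~\cite{GP} is a one-electron atom on a curved
space, with its nucleus at a point $y\in M$ and with Coulomb potential
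\[
  G_y:=\int_0^{\infty}p(t,\bullet,y)\,\Id t .
\]
The hypotheses of Theorem~\ref{main} can be checked for it from the
semigroup property, without off-diagonal Gaussian estimates.

\begin{Corollary}[cf.~\cite{GP}]\label{hyd}
  Let $M$ and $V$ be as in Theorem~\ref{main}, with $\dim M=3$.
  Suppose there is a $C>0$ with $p(t,x,x)\leq Ct^{-3/2}$ for all $t>0$
  and $x\in M$. Then for all $\kappa\geq0$ and $y\in M$, the operator
  $\Boch+V-\kappa G_y$ is essentially self-adjoint on $\Test$ and
  bounded from below.
\end{Corollary}

\begin{proof}
  The semigroup property and the Cauchy--Schwarz inequality give
  $p(t,x,y)\leq Ct^{-3/2}$. Therefore
  \[
    T_sG_y=\int_s^{\infty}p(t,\bullet,y)\,\Id t\leq2Cs^{-1/2},
  \]
  and $G_y\in\mathcal{K}(M)$. Furthermore,
  $\|p(t,\bullet,y)\|=p(2t,y,y)^{1/2}\leq C^{1/2}t^{-3/4}$, so that
  \[
    G_y=\int_0^1p(t,\bullet,y)\,\Id t+T_1G_y
    \in\mathsf{L}^2(M)+\mathsf{L}^{\infty}(M).
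  \]
  Now apply Theorem~\ref{main} to the potential $(V-\kappa G_y)/2$.
\end{proof}

By the Lichnerowicz formula, the square of a
$\mathrm{spin}^{\mathbb{C}}$ Dirac operator has the form $\Boch+V$
with a smooth potential $V$. If this potential has a Kato negative
part, Corollary~\ref{hyd} gives the result of~\cite{GP} on Hydrogen
type Hamiltonians with spin.

%----------------------------------------------------------------------
\appendix
\section{Mollification of bounded sections}
%----------------------------------------------------------------------

The following standard lemma is also the final step in~\cite{GP}. Here
$V$ is any potential with $|V|\in\mathsf{L}^2_{\loc}(M)$, and
$P=\Boch+V$ has domain $\Test$.

\begin{Lemma}\label{moll}
  Let $g$ be a bounded measurable section with compact support, and
  suppose that $Pg=v$ weakly for some $v\in\Ltwo$. Then $g$ belongs to
  the domain of $\overline P$, and $\overline Pg=v$.
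\end{Lemma}

\begin{proof}
  We have $Vg\in\Ltwo$, hence $\Boch g=v-Vg\in\Ltwo$, and $g$ is in
  $\mathsf{H}^2_{\loc}$ by elliptic regularity. Using a smooth
  partition of unity, write $g$ as a finite sum of bounded
  $\mathsf{H}^2$-sections, each compactly supported in a chart over
  which $E$ is trivial. Convolve their components with a standard
  mollifier and add the results. This gives sections $\psi_j\in\Test$
  which are uniformly bounded, are supported in a fixed compact set,
  and converge to $g$ in $\mathsf{H}^2$ and almost everywhere. Thus
  $\psi_j\to g$ and $\Boch\psi_j\to\Boch g$ in $\Ltwo$. By dominated
  convergence also $V\psi_j\to Vg$ in $\Ltwo$, so $P\psi_j\to v$.
\end{proof}

%----------------------------------------------------------------------
\end{document}
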